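\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{The Manickam--Mikl\'os--Singhi Problem\\ for Vector Spaces via Quantiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the one-dimensional subspaces of $\bF_q^n$ real weights that sum to zero. How few $k$-dimensional subspaces can have nonnegative total weight? This problem was raised by Manickam and Singhi in 1988. The answer is known to be $\gauss{n-1}{k-1}$ when $k$ divides $n$, when $n\ge 3k$, and when $n\ge 2k$ and the field is sufficiently large. The range $2k<n<3k$ has remained open over small fields.

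We solve the problem for all $q$, $n$ and $k$. The minimum is $\gauss{n-1}{k-1}$ for $n\ge 2k$ and $\gauss{n-1}{k}$ for $n\le 2k$, and we determine all extremal families. We read the problem as one about a quantile of a random bundle, and bound that quantile by a matching argument. A spectral argument then shows that a small family of nonnegative subspaces must be decided by a single point.
\end{abstract}

\section{Introduction}

How likely is a random bundle of goods to be worth at least its expected value? When the bundles are the $k$-subsets of an $n$-set, this is the subject of the Manickam--Mikl\'os--Singhi conjecture \cite{MM,MS}. Manickam and Singhi \cite{MS} asked the same question for bundles that are subspaces of a finite vector space. This paper answers the latter question in full.

\paragraph{The model.}
Fix a prime power $q$ and integers $1\le k<n$. Subspaces of $\bF_q^n$ of dimension $1$, $2$, $k$ and $n-1$ are called \emph{points}, \emph{lines}, \emph{bundles} and \emph{hyperplanes}. We identify a subspace with its set of points. We write $[j]=(q^j-1)/(q-1)$ for the number of points in a $j$-dimensional space, and $\gauss{n}{k}$ for the number of bundles.

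A \emph{weighting} is a real function $x$ on the points with $\sum_P x(P)=0$. For a set of points $S$ we put $x(S)=\sum_{P\in S}x(P)$. The family of bundles $S$ with $x(S)\ge0$ is denoted by $\cF(x)$.

\begin{definition}[Star, dual star]
A \emph{star} is the family of all bundles that contain a given point. A \emph{dual star} is the family of all bundles that lie in a given hyperplane.
\end{definition}

A star has $\gauss{n-1}{k-1}$ members and a dual star has $\gauss{n-1}{k}$. Both arise as $\cF(x)$: take the indicator of the point or of the hyperplane, and subtract its average.

\paragraph{The open range.}
Manickam and Singhi conjectured that stars minimize $|\cF(x)|$ when $n\ge4k$. This was proved by Huang and Sudakov \cite{HS} and by Chowdhury, Sarkis and Shahriari \cite{CSS}. The latter authors reached $n\ge 3k$, and pointed out that no counterexample is known for $n\ge2k$. Ihringer \cite{Ihr} covered $n\ge 2k$ for sufficiently large $q$. Below $2k$, dual stars are smaller than stars. This leaves the following question: \emph{Are stars optimal for all $n\ge 2k$, over every finite field?}

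\paragraph{Quantiles.}
Babichenko, Feldman, Holzman and Narayan \cite{BFHN} measure a share by its quantile in the value distribution of a random bundle. To bound a quantile, they keep only the family of bundles that reach the share. If a family contains no matching, then extremal set theory makes its complement large, and a shadow argument carries the count between bundle sizes.

Our problem has this form. Regard the points as goods, and $x$ as an additive valuation minus its average. Then $\cF(x)$ is the family of bundles that reach the proportional share. Our matching argument resembles that of \cite{BFHN}, with the roles reversed: here it is the bundles that \emph{miss} the share that cannot form a matching. They cannot tile the complement of a subspace of negative weight.

\subsection{Our Results}

\noindent{\bf Theorem:} (see Theorem~\ref{thm:main})
For all $q$ and $1\le k<n$, the minimum of $|\cF(x)|$ is $\gauss{n-1}{k-1}$ if $n\ge2k$, and $\gauss{n-1}{k}$ if $n\le 2k$. It is attained only by stars if $n>2k$, only by dual stars if $n<2k$, and only by these two types if $n=2k$.

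\medskip
The main case is $n>2k$. Suppose that $\cF(x)$ is no larger than a star, but is not a star. The matching argument shows that $\cF(x)$ misses a constant fraction of every star (Section~\ref{sec:match}). The positive part of $x(S)$ is supported on few bundles, and this forces it to be almost additive. We show that an almost additive function with such a small support must put most of its weight on one point, and that this is incompatible with missing much of that point's star (Section~\ref{sec:proof}).

The triples $(q,n,k)=(2,7,3)$ and $(2,5,2)$ need extra care and are completed in the appendices. No computer search is used. Every decimal below is the value of an explicit expression, rounded in the safe direction.

\subsection{Nonnegative Bundles as Vetoes}

Quantile shares have an interpretation by vetoes \cite{BFHN}, and so does our result. A \emph{fractional spread} assigns nonnegative numbers to the bundles so that the numbers of the bundles through each point sum to $1$.

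\begin{proposition}\label{pro:veto}
For an integer $b\ge0$, the following are equivalent:
\begin{enumerate}
\item Every weighting $x$ has $|\cF(x)|>b$.
\item Whenever at most $b$ bundles are vetoed, some fractional spread uses no vetoed bundle.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $|\cF(x)|\le b$, and veto $\cF(x)$. A fractional spread on the other bundles would express $\sum_Px(P)=0$ as a positive combination of negative numbers, so none exists.

Conversely, suppose that the bundles that are not vetoed carry no fractional spread. By Farkas' lemma, some function on the points has a positive total and a nonpositive sum on each of these bundles. Subtracting its average gives a weighting $x$ such that every member of $\cF(x)$ is vetoed.
\end{proof}

Thus, for $n\ge2k$, the cheapest way to destroy all fractional spreads is to isolate a point.

\subsection{Additional Related Literature}

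For sets, the conjecture asserts that stars are optimal when $n\ge4k$. Alon, Huang and Sudakov \cite{AHS} proved it for $n\ge33k^2$ and related it to fractional matchings; Proposition~\ref{pro:veto} is the same duality. Pokrovskiy \cite{Pok} obtained a linear range, and full proofs have very recently appeared \cite{FC,MMS2,MMS3}. We do not use these results.

Several of our tools have earlier sources. Eigenvalues of the Grassmann scheme were applied to this problem in \cite{CSS,Ihr}. Counting nonnegative bundles that are disjoint from a negative one is a standard step \cite{AHS,CSS}. The tiling in Lemma~\ref{lem:tile} is classical \cite{Beu}. Lemma~\ref{lem:additive} adapts the convexity argument of Lata{\l}a and Oleszkiewicz \cite{LO}. The use of a third moment to locate a heavy coefficient of a sparse, almost linear function follows the work of Ellis, Filmus and Friedgut \cite{EFF} on permutations.

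\section{Preliminary Observations}

Throughout, $m=n-k$ and $N_0=\gauss{n-1}{k-1}$. We first reduce to $n\ge2k$ (see also \cite{Ihr}).

\begin{proposition}\label{pro:dual}
For every weighting $x$, the map $S\mapsto S^\perp$ takes $\cF(x)$ onto the family of nonnegative $m$-dimensional subspaces of some weighting of the dual space. This map exchanges stars and dual stars.
\end{proposition}

\begin{proof}
The points of the dual space are the hyperplanes $H$. Give $H$ the weight $x(H)$. These weights sum to $[n-1]\sum_Px(P)=0$. The weight of $S^\perp$ is
\[
\sum_{H\supseteq S}x(H)=[m]\,x(S)-[m-1]\,x(S)=q^{m-1}x(S).
\]
The last assertion holds because $\perp$ reverses inclusion.
\end{proof}

\begin{lemma}\label{lem:tile}
Let $n\ge2k$ and let $W$ be an $m$-dimensional subspace. The bundles disjoint from $W$ split into $q^{(k-1)m}$ classes, each of which partitions the points outside $W$.
\end{lemma}

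\begin{proof}
Write $\bF_q^n=C\oplus W$, identify $W$ with the field $\bF_{q^m}$, and fix a linear injection $\iota:C\to W$. The bundles disjoint from $W$ are the graphs of the $q^{km}$ linear maps $\phi:C\to W$. Group these maps into the cosets $\{\phi+c\,\iota:c\in\bF_{q^m}\}$. For $v\in C\setminus\{0\}$ and $w\in W$, exactly one $c$ satisfies $\phi(v)+c\,\iota(v)=w$.
\end{proof}

The case $n=2k$ follows from known results; the bound is due to \cite{MS}. We use the equality case of the Erd\H{o}s--Ko--Rado theorem for subspaces \cite{Tan}: if $n=2k$, a family of $N_0$ bundles, no two of them disjoint, is a star or a dual star.

\begin{proposition}\label{pro:2k}
If $n=2k$ then $|\cF(x)|\ge N_0$, with equality only for stars and dual stars.
\end{proposition}

\begin{proof}
One class from Lemma~\ref{lem:tile}, together with $W$, partitions all points into $[n]/[k]$ bundles. Every image of this partition under $\mathrm{GL}_n(q)$ contains a member of $\cF(x)$, and the average number of members is $|\cF(x)|/N_0$. This proves the bound. Under equality, every image contains exactly one member. Any two disjoint bundles lie in a common image, so no two members of $\cF(x)$ are disjoint.
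\end{proof}

\paragraph{The random bundle.}
From now on $k\ge2$ and $n\ge2k+1$. Probabilities refer to a uniformly random bundle $S$. For a point or a line $L$, let $\one_L$ be the indicator of $L\subseteq S$. For a hyperplane $H$, let $\one_H$ be the indicator of $S\subseteq H$. Put
\[
t_i=\frac{[k-i]}{[n-i]}\quad(0\le i\le k),\qquad p=t_0=\bE\one_P,\qquad p_*=\frac{[m]}{[n]}=\bE\one_H .
\]
Then $p=N_0/\gauss{n}{k}<q^{-m}$, $p_*<1/2$, and $t_0>t_1>t_2$. A fixed $j$-dimensional subspace lies in $S$ with probability $p_j=t_0\cdots t_{j-1}$, where $p_j=0$ for $j>k$. Define
\[
\sigma^2=p-p_2=p(1-t_1),\qquad \sigma_*^2=p_*\Bigl(1-\frac{[m-1]}{[n-1]}\Bigr)=q^{n-2k}\sigma^2 .
\]
Distinct point indicators have a common negative covariance, and so do distinct hyperplane indicators. Hence, for arbitrary real coefficients,
\begin{equation}\label{eq:var}
\Var\sum_Pc(P)\one_P\le\sigma^2\sum_Pc(P)^2,\qquad
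\Var\sum_Hc(H)\one_H\le\sigma_*^2\sum_Hc(H)^2,
\end{equation}
with equality when the coefficients sum to zero. Counting the points of $S\cap H$ gives
\begin{equation}\label{eq:hyp}
\sum_{P\in H}\one_P=[k-1]+q^{k-1}\one_H .
\end{equation}
Finally,
\begin{equation}\label{eq:p2}
p_2\le\sigma^4 .
\end{equation}
Indeed, with $K=[k]$ and $N=[n]$ we have $t_1=(K-1)/(N-1)$, so \eqref{eq:p2} reads $(K-1)(N-1)N\le K(N-K)^2$. This holds because $N\ge q^{k+1}K\ge2K^2$.

\section{A Quantile Bound via Matchings}\label{sec:match}

Set
\[
\gamma=\frac{q^{(k-1)m}}{N_0},\qquad \lambda=\frac{1-\gamma}{\gamma}.
\]
The formula $N_0=\prod_{i=1}^{k-1}(q^{m+i}-1)/(q^i-1)$ gives $1>\gamma>\prod_{i\ge1}(1-q^{-i})$. The last product exceeds $0.288$ for $q=2$ and $1/2$ for $q\ge3$. So $\lambda\le2.48$ for $q=2$, and $\lambda\le1$ for $q\ge3$.

\begin{lemma}\label{lem:match}
If $|\cF(x)|\le N_0$ and $\cF(x)$ is not a star, then every point lies in at most $(1-\gamma)N_0$ members of $\cF(x)$.
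\end{lemma}

\begin{proof}
Fix a point $P$. The family $\cF(x)$ contains no star, so some bundle $S\ni P$ has $x(S)<0$. The average weight of an $m$-dimensional subspace containing $S$ is
\[
x(S)\Bigl(1-\frac{[m]-[k]}{[n]-[k]}\Bigr)<0 .
\]
Choose such a subspace $W$ with $x(W)<0$. Each class in Lemma~\ref{lem:tile} has total weight $-x(W)>0$, so it contains a member of $\cF(x)$. This yields $\gamma N_0$ members that are disjoint from $W$, and hence do not contain $P$.
\end{proof}

\section{Optimality of Stars}\label{sec:proof}

Until the statement of Theorem~\ref{thm:main}, and in the appendices, we fix a weighting $x$ such that $\cF=\cF(x)$ \emph{has at most $N_0$ members and is not a star}. We aim for a contradiction.

Clearly $x\ne0$, so by the equality case of \eqref{eq:var} the mean-zero variable $x(S)$ takes positive values. Define
\[
\nu(S)=\frac{\max\{x(S),0\}}{\bE\max\{x(S),0\}} .
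\]
This is a probability density supported on $\cF$, and $\bP[S\in\cF]\le p$.

\subsection{The Density Is Almost Additive}

In the \emph{Grassmann graph}, two bundles are adjacent if they meet in dimension $k-1$. Its Laplacian is $\Delta f(S)=\sum_{S'\sim S}(f(S)-f(S'))$.

\begin{theorem*}[Spectrum of the Grassmann graph {\cite[Section 9.3]{BCN}}]
The Grassmann graph is regular of degree $q[k][m]$. The eigenvalues of $\Delta$, in increasing order, are $[j][n+1-j]$ for $j=0,\dots,k$. The eigenspace for $j=0$ consists of the constants. The eigenspace $E_1$ for $j=1$ consists of the functions $\sum_Pc(P)\one_P$ with $\sum_Pc(P)=0$.
\end{theorem*}

Write $\nu=1+\nu_1+\nu_2$, where $\nu_1\in E_1$ and $\nu_2$ is orthogonal to $E_1$ and to the constants. Put
\[
z=\bE\nu_1^2,\qquad Z=pz,\qquad \kappa=\frac{[n]}{[n-1]-1}=q+\frac{q+1}{[n-1]-1},\qquad Z_0=1-(1+\kappa)p .
\]
Note that $Z_0>0$, since $\kappa<q+1$ and $p<q^{-3}$.

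\begin{lemma}\label{lem:additive}
We have $\Delta\nu\le[n]\nu$ pointwise. Moreover, $\bE\nu_2^2\le\kappa$ and
$0\le p\,\bE\nu^2-1\le Z-Z_0$.
\end{lemma}

\begin{proof}
We have $\nu=\max\{Y,0\}$ for some $Y\in E_1$. If $Y(S)>0$, then $\Delta\nu(S)\le\Delta Y(S)=[n]\nu(S)$. Otherwise $\Delta\nu(S)\le0=[n]\nu(S)$. Multiplying by $\nu$ and taking expectations,
\[
[n]z+[2][n-1]\,\bE\nu_2^2\le[n](1+z+\bE\nu_2^2).
\]
Since $[2][n-1]-[n]=[n-1]-1$, this gives $\bE\nu_2^2\le\kappa$. By Cauchy--Schwarz on $\cF$,
\[
1=(\bE\nu)^2\le p\,\bE\nu^2\le p(1+z+\kappa)=1+Z-Z_0. \qedhere
\]
\end{proof}

In particular $z>0$, so we can write
\[
\nu_1=\frac{\sqrt z}{\sigma}\,\ell,\qquad \ell=\sum_Pa_P\one_P,\qquad \sum_Pa_P=0,\qquad\sum_Pa_P^2=1 .
\]
For a set of points $W$ let $a(W)=\sum_{P\in W}a_P$. For a hyperplane $H$ let $b_H=q^{-(n-2)/2}a(H)$. Then $\sum_Hb_H^2=1$, because $\sum_Ha(H)^2=[n-1]-[n-2]$. From $\bE[\ell\one_P]=\sigma^2a_P$ and \eqref{eq:hyp} we get
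\begin{equation}\label{eq:marg}
\bE[\nu\one_P]=p+ra_P,\qquad \bE[\nu\one_H]=p_*+r_*b_H,\qquad\text{where } r=\sigma\sqrt z,\quad r_*=\sigma_*\sqrt z .
\end{equation}
We have $r\ge r_0:=\sqrt{(1-t_1)Z_0}$. Both expectations in \eqref{eq:marg} lie in $[0,1]$, so
\begin{equation}\label{eq:range}
a_P\ge-\frac{p}{r},\qquad -\frac{p_*}{r_*}\le b_H\le\frac{1-p_*}{r_*}.
\end{equation}

\subsection{No Point Is Heavy}

On each star, $\nu$ vanishes with constant probability. If its mean there is large, then so is its variance, which an almost additive function cannot afford. Put
\[
\alpha=\sqrt{\lambda pq},\qquad \beta=\frac{\max\{0,\sqrt{\lambda p\kappa}-p\}}{r_0}.
\]
For a point $P$, define $T_P=\sum_{L\ni P}a(L\setminus\{P\})^2$, where the sum is over lines. The sets $L\setminus\{P\}$ have size $q$ and partition the points other than $P$. Therefore
\begin{equation}\label{eq:T}
T_P\le q(1-a_P^2).
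\end{equation}

\begin{lemma}\label{lem:light}
Every point $P$ satisfies $a_P\le\alpha\sqrt{1-a_P^2}+\beta$.
\end{lemma}

\begin{proof}
Condition on $P\in S$. The conditional mean of $\nu$ is $(p+ra_P)/p$. By Lemma~\ref{lem:match}, $\nu$ is nonzero with conditional probability at most $1-\gamma$. By Cauchy--Schwarz, its conditional standard deviation is at least $(p+ra_P)/(p\sqrt\lambda)$.

We now bound this deviation from above. The conditional second moment of $\nu_2$ is at most $\kappa/p$. On the star, $\ell=a_P+\sum_{L\ni P}a(L\setminus\{P\})\one_L$. These indicators have conditional mean $t_1$ and common conditional covariance $t_1t_2-t_1^2<0$. So the conditional variance of $\ell$ is at most $t_1T_P$. By \eqref{eq:p2}, that of $\nu_1$ is at most $zt_1T_P/\sigma^2\le r^2T_P/p$. The triangle inequality and \eqref{eq:T} give
\[
p+ra_P\le\sqrt{\lambda p}\,\Bigl(r\sqrt{q(1-a_P^2)}+\sqrt\kappa\Bigr).
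\]
Subtract $p$ and divide by $r$.
\end{proof}

\subsection{Some Point or Hyperplane Is Heavy}

We measure the concentration of the coefficients by
\[
y=\sum_Pa_P^4,\qquad y_*=\sum_Hb_H^4 .
\]
These quantities appear when we decompose $\ell^2$. Put
\[
\eta=\frac{[k-1]}{[n-2]},\qquad \chi=\frac{p_2-(q+1)p_3+qp_4}{\sigma^4}.
\]
By \eqref{eq:p2} and $p_4\le p_3\le q^{-3}p_2$, we have $0\le\chi\le1$.

\begin{lemma}\label{lem:square}
We have $\ell^2=\mathrm{const}+\Lambda+\Xi$, where
\[
\Lambda=(1-\eta)\sum_Pa_P^2\one_P+\eta q^{k-1}\sum_Hb_H^2\one_H ,
\]
the function $\Xi$ is orthogonal to $E_1$ and to the constants, and $\bE\Xi^2\le q(q+1)\chi\sigma^4$. In addition,
\begin{equation}\label{eq:J}
\sum_P\sum_{H\ni P}a_P^2b_H^2\le1-y/q .
\end{equation}
\end{lemma}

\begin{proof}
Let $B_P=\sum_{H\ni P}b_H^2$. For $H\ni P$ we have $a(H)=a_P+\sum_{L:P\in L\subseteq H}a(L\setminus\{P\})$. Square this and sum over $H\ni P$, using $\sum_{L\ni P}a(L\setminus\{P\})=-a_P$. We obtain
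\[
q^{n-2}B_P=\bigl([n-1]-2[n-2]+[n-3]\bigr)a_P^2+\bigl([n-2]-[n-3]\bigr)T_P ,
\]
that is, $qB_P=(q-1)a_P^2+T_P$. By \eqref{eq:T}, $B_P\le1-a_P^2/q$, which proves \eqref{eq:J}.

For a line $L$, let $Q(L)$ be the sum of $a_Pa_{P'}$ over the $q(q+1)$ ordered pairs of distinct points of $L$. Then
\[
\ell^2=\sum_Pa_P^2\one_P+\sum_LQ(L)\one_L ,
\]
and Cauchy--Schwarz gives $\sum_LQ(L)^2\le q(q+1)$. Separating the pairs that contain $P$ from those that do not,
\[
\sum_{L\ni P}Q(L)=-2a_P^2+T_P-(1-a_P^2)=q(B_P-a_P^2)-1 .
\]

Decompose $Q=Q_1+Q_2$ orthogonally, where $Q_1(L)=\sum_{P\in L}c(P)$ for some function $c$, and $Q_2$ sums to zero over the lines through each point. Then $\sum_{L\ni P}Q(L)=q[n-2]\,c(P)+\sum_{P'}c(P')$. Hence $c(P)$ differs from $(B_P-a_P^2)/[n-2]$ by a constant, and
\[
\sum_LQ_1(L)\one_L=[k-1]\sum_Pc(P)\one_P=\mathrm{const}+\eta\sum_P(B_P-a_P^2)\one_P .
\]
By \eqref{eq:hyp}, $\sum_PB_P\one_P=[k-1]+q^{k-1}\sum_Hb_H^2\one_H$. This gives the decomposition, with $\Xi=\sum_LQ_2(L)\one_L$.

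The function $Q_2$ also sums to zero over all lines. So $\bE\Xi=0$, and for every point $P$,
\[
\bE[\Xi\one_P]=p_2\sum_{L\ni P}Q_2(L)+p_3\sum_{L\not\ni P}Q_2(L)=0 .
\]
For a fixed line $L$, the sum of $Q_2$ over the other lines meeting $L$ is $-(q+1)Q_2(L)$. Its sum over the lines disjoint from $L$ is therefore $qQ_2(L)$. Consequently
\[
\bE\Xi^2=\bigl(p_2-(q+1)p_3+qp_4\bigr)\sum_LQ_2(L)^2\le q(q+1)\chi\sigma^4. \qedhere
\]
\end{proof}

Define
\[
c_1=\frac{(1-\eta)p}{\sigma^2}=\frac{1-\eta}{1-t_1},\qquad
c_2=\frac{\eta q^{k-1}p_*}{\sigma^2}=\frac{[k-1][n-1]}{[k][n-2]},\qquad
\varepsilon=p\Bigl(1+\sqrt{q(q+1)\kappa\chi}\Bigr).
\]
Both $c_1$ and $c_2$ lie in $[0,1]$, because $t_1\le\eta\le1$ and $[j]/[j-1]$ decreases with $j$.

\begin{lemma}\label{lem:heavy}
If $Z_0>\varepsilon$, then
\begin{equation}\label{eq:sharp}
\frac{(Z_0-\varepsilon)^2}{Z_0}\le c_1^2\frac{\sigma^2}{p}\,y+c_2^2\frac{p\sigma_*^2}{p_*^2}\,y_*
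+2c_1c_2p\left(\frac{[n]}{[n-1]}\Bigl(1-\frac yq\Bigr)-1\right).
\end{equation}
In particular,
\begin{equation}\label{eq:crude}
\frac{(Z_0-\varepsilon)^2}{Z_0}\le\max_Pa_P^2+M_0,\qquad\text{where }
M_0=\frac{(p/p_*-p)^2}{Z_0}+2p\Bigl(q-1+\frac1{[n-1]}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Since $\nu$ is a probability density, $z\sigma^2=(\bE[\nu\ell])^2\le\bE[\nu\ell^2]$. By \eqref{eq:hyp}, $\Lambda$ is a constant plus a member of $E_1$. Thus Lemmas~\ref{lem:additive} and~\ref{lem:square} give
\[
\bE[\nu\ell^2]=\sigma^2+\bE[\nu_1\Lambda]+\bE[\nu_2\Xi]\le\sigma^2+\sqrt{z\Var\Lambda}+\sigma^2\sqrt{q(q+1)\kappa\chi}.
\]
Multiplying by $p/\sigma^2$, we get $Z-\varepsilon\le\sqrt{ZM}$, where $M=p\Var\Lambda/\sigma^4$. The function $(Z-\varepsilon)^2/Z$ increases for $Z>\varepsilon$, so $(Z_0-\varepsilon)^2/Z_0\le M$.

We have $\Lambda/\sigma^2=(c_1/p)\sum_Pa_P^2\one_P+(c_2/p_*)\sum_Hb_H^2\one_H$. The variances of the two sums are bounded by \eqref{eq:var}. Their covariance is bounded by \eqref{eq:J}, since $\bE[\one_P\one_H]$ equals $pp_*[n]/[n-1]$ if $P\in H$ and $0$ otherwise. This shows that $M$ is at most the right-hand side of \eqref{eq:sharp}.

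For \eqref{eq:crude}, use $c_1,c_2\le1$, $\sigma^2\le p$ and $0\le y\le\max_Pa_P^2$. By \eqref{eq:range}, we also have $y_*\le\max_Hb_H^2\le(1-p_*)^2/(\sigma_*^2z)$.
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}\label{thm:main}
Let $q$ be a prime power, let $1\le k<n$, and let $x$ be a weighting.
\begin{enumerate}
\item If $n>2k$, then $|\cF(x)|\ge\gauss{n-1}{k-1}$, with equality only for stars.
\item If $n=2k$, then $|\cF(x)|\ge\gauss{n-1}{k-1}$, with equality only for stars and dual stars.
\item If $n<2k$, then $|\cF(x)|\ge\gauss{n-1}{k}$, with equality only for dual stars.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions~\ref{pro:dual} and~\ref{pro:2k}, only the first statement needs proof. It is trivial for $k=1$. So let $k\ge2$, and suppose that $\cF=\cF(x)$ has at most $N_0$ members and is not a star.

\paragraph{Case 1: $k\ge3$.}
Here $m\ge4$. The only triple with $q=2$ and $m=4$ is $(2,7,3)$, which is treated in Appendix~\ref{ap:73}. All other triples satisfy the following bounds.
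\[
\begin{array}{l|ccccc}
 & Z_0\ge & \varepsilon\le & \alpha\le & \beta\le & M_0\le\\ \hline
q\ge3 & 0.950 & 0.088 & 0.193 & 0.210 & 0.170\\
q=2,\ m\ge6 & 0.952 & 0.070 & 0.279 & 0.289 & 0.295\\
q=2,\ m=5 & 0.911 & 0.132 & 0.340 & 0.331 & 0.286
\end{array}
\]
Each row uses $\chi\le1$, and the first two use $t_1<p$ and $p/p_*<1/q$. The remaining inputs are as follows.
\begin{itemize}
\item In the first row, $p<q^{-4}$, $\kappa\le q+0.05$ and $\lambda\le1$. The resulting bounds are worst at $q=3$.
\item In the second row, $p<1/64$, $n\ge9$, $\kappa\le511/254$ and $\lambda\le2.48$.
\item The third row covers $(n,k)=(8,3)$ and $(9,4)$. The values of $(p,p_*,t_1,\kappa,\gamma)$ are, respectively,
\[
\Bigl(\frac7{255},\frac{31}{255},\frac3{127},\frac{255}{126},\frac{1024}{2667}\Bigr)
\quad\text{and}\quad
\Bigl(\frac{15}{511},\frac{31}{511},\frac7{255},\frac{511}{254},\frac{32768}{97155}\Bigr).
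\]
\end{itemize}
In every row, Lemma~\ref{lem:light} gives $a_P\le0.34\sqrt{1-a_P^2}+0.331$, so $a_P\le0.605$. Also $a_P\ge-0.04$ by \eqref{eq:range}. Now \eqref{eq:crude} gives the contradiction
\[
0.666<\frac{(0.911-0.132)^2}{0.911}\le0.605^2+0.295<0.662 .
\]

\paragraph{Case 2: $k=2$.}
Here $N_0=[n-1]$. By Lemma~\ref{lem:match}, every point lies on at most $[n-2]$ lines of $\cF$. Since $q[2][n-2]-[n]=[n-1]-q-2$, the pointwise inequality of Lemma~\ref{lem:additive} reads
\begin{equation}\label{eq:sub}
\sum_{L'\sim L}\nu(L')\ge\bigl([n-1]-q-2\bigr)\nu(L).
\end{equation}
Let $I$ be the incidence matrix of points versus lines of $\cF$. Then $I^\top I-(q+1)\mathrm{Id}$ is the adjacency matrix of the graph induced on $\cF$. By \eqref{eq:sub}, the operator norm of $I^\top I$ is at least $[n-1]-1$.

The matrix $II^\top$ has the same norm. Its diagonal entries are at most $[n-2]$. Its other entries are $0$ or $1$, and at most $q(q+1)[n-1]$ of them equal $1$. Bounding the off-diagonal part by its Frobenius norm, we get
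\[
(q^{n-2}-1)^2\le q(q+1)[n-1].
\]
This implies $q^{n-2}-2<q^2(q+1)/(q-1)$. As $n\ge5$, it forces $q=2$ and $n=5$, which is treated in Appendix~\ref{ap:52}.
\end{proof}

\section{Discussion}

\subsection{The Proportional Share}

Let $n\ge2k$, and let $v$ be an additive valuation on the points. Its proportional share is $\bE v(S)$. Theorem~\ref{thm:main} says that a random bundle falls below this share with probability at most $1-[k]/[n]$. Hence, for every $\theta>1-[k]/[n]$, the $\theta$-quantile of $v(S)$ is at least the proportional share. An agent who values a single point shows that this fails at $\theta=1-[k]/[n]$.

\subsection{Families That Contain No Star}

For $n>2k$ we have shown that if $\cF(x)$ contains no star, then it has more than $N_0$ members. We have not determined its smallest possible size. An answer would be an analogue of the Hilton--Milner theorem for this problem.

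\appendix

\section{The Case $(q,n,k)=(2,7,3)$}\label{ap:73}

We sharpen the bounds on $y$ and $y_*$, using the fact that two stars, or two dual stars, overlap little.

\begin{lemma}\label{lem:pair}
Let $0<D/2\le A\le D$. Suppose that real numbers $u_i\in[A-D,A]$ satisfy $\sum_iu_i^2=1$, and that $u_i+u_j\le D$ for all $i\ne j$. Then
\[
\sum_iu_i^4\le\max\bigl\{D^2/4,\ (D-A)^2+A^2D(2A-D)\bigr\}.
\]
\end{lemma}

\begin{proof}
Let $u$ be the largest of the numbers. If $u\le D/2$, then every $|u_i|$ is at most $D/2$ and we are done. Otherwise all the other numbers have absolute value at most $D-u$, so
\[
\sum_iu_i^4\le u^4+(D-u)^2(1-u^2)=(D-u)^2+u^2D(2u-D).
\]
The right-hand side is convex on $[D/2,A]$, so it is largest at an endpoint.
\end{proof}

The parameters are $N_0=651$ and
\[
p=\tfrac7{127},\quad p_*=\tfrac{15}{127},\quad t_1=\tfrac1{21},\quad t_2=\tfrac1{31},\quad
\kappa=\tfrac{127}{62},\quad\lambda=\tfrac{395}{256},\quad c_1=\tfrac{147}{155},\quad c_2=\tfrac{27}{31}.
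\]
They give $r^2=\frac{20}{21}Z$, $r_*^2=\frac{40}{21}Z$ and
\[
Z_0\ge0.8319,\quad \chi\le0.8604,\quad\varepsilon\le0.2344,\quad\alpha\le0.4125,\quad\beta\le0.407 .
\]
Inequality \eqref{eq:sharp} yields
\begin{equation}\label{eq:73}
0.429\le0.765\,y+0.315\,y_*+0.093 .
\end{equation}
Lemma~\ref{lem:light} and \eqref{eq:range} give $-0.1\le a_P\le0.702$ and $-0.1\le b_H\le0.701$.

Next we bound the mass of $\nu$ on an arbitrary family $\cG$ of $\omega N_0$ bundles. Choose $\cF'\supseteq\cF$ with exactly $N_0$ members. By Lemma~\ref{lem:additive}, $\bE(\nu-\one_{\cF'}/p)^2=\bE\nu^2-1/p\le(Z-Z_0)/p$. By Cauchy--Schwarz,
\[
\bE[\nu\one_{\cG}]\le\omega+\sqrt{\omega(Z-Z_0)} .
\]
Two distinct stars share $31=N_0/21$ bundles. So for $P\ne P'$, \eqref{eq:marg} and Cauchy--Schwarz give
\[
r(a_P+a_{P'})\le\tfrac{22}{21}-2p+\sqrt{\tfrac1{21}(Z-Z_0)}
\le\sqrt Z\,\sqrt{\frac{(\frac{22}{21}-2p)^2}{Z_0}+\frac1{21}} .
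\]
Hence $a_P+a_{P'}\le1.077$. Two distinct dual stars share $155=5N_0/21$ bundles, so in the same way
\[
r_*(b_H+b_{H'})\le\sqrt Z\,\sqrt{\frac{(\frac{26}{21}-2p_*)^2}{Z_0}+\frac5{21}} ,
\]
and $b_H+b_{H'}\le0.871$.

Lemma~\ref{lem:pair}, with $(A,D)=(0.702,1.077)$ and $(0.701,0.871)$, gives $y\le0.315$ and $y_*\le0.257$. The right-hand side of \eqref{eq:73} is then less than $0.416$, a contradiction.

\section{The Case $(q,n,k)=(2,5,2)$}\label{ap:52}

Here $|\cF|\le15$, every point lies on at most $7$ lines of $\cF$, and the constant in \eqref{eq:sub} is $11$. Let $L$ maximize $\nu$, and rescale $\nu$ so that $\nu(L)=1$.

Let $P_1,P_2,P_3$ be the points of $L$. Let $\cF_i$ consist of the lines of $\cF\setminus\{L\}$ through $P_i$, and put $d_i=|\cF_i|$ and $s_i=\sum_{L'\in\cF_i}\nu(L')$. We may assume that $6\ge d_1\ge d_2\ge d_3$. We have $s_i\le d_i$, and $\sum_is_i\ge11$ by \eqref{eq:sub}. Thus $d=d_1+d_2+d_3$ lies between $11$ and $14$, and at most $14-d$ lines of $\cF$ are disjoint from $L$.

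For $j\ne i$, a line $L'\in\cF_i$ meets at most two lines of $\cF_j$, since these lie in the plane spanned by $L$ and $L'$. A line disjoint from $L$ meets at most three lines of each $\cF_j$. Summing \eqref{eq:sub} over the lines of $\cF_1\cup\cF_2\cup\cF_3$ and rearranging gives
\begin{equation}\label{eq:52}
\sum_is_i\Bigl(12-d_i-\sum_{j\ne i}\min\{2,d_j\}\Bigr)\le d+(14-d)\sum_j\min\{3,d_j\}.
\end{equation}

\paragraph{Case 1: $d_3\le1$.}
Every coefficient on the left of \eqref{eq:52} is at least $4-d_3$, so the left side is at least $44-11d_3$. The right side is at most $11+3(6+d_3)=29+3d_3$, which is smaller. This contradicts \eqref{eq:52}.

\paragraph{Case 2: $d_3\ge2$.}
The right side of \eqref{eq:52} is at most $126-8d$. The left side is
\[
\sum_is_i(8-d_i)\ge\sum_id_i(8-d_i)-6(d-11)=102-6d+\sum_i(d_i-2)(6-d_i).
\]
Hence $\sum_i(d_i-2)(6-d_i)\le24-2d$. The terms of this sum are nonnegative, so $d\in\{11,12\}$. Neither value is a sum of three numbers from $\{2,6\}$, so some term is at least $3$. But $24-2d\le2$, a contradiction.

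\end{document}
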